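# Cycles of period 4k+2 with maximum entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the entropy of a periodic orbit of an interval map by comparing its Markov matrix with a matrix that need not come from any permutation. For every sufficiently large $k$, the comparison shows that exactly two cycles of period $4k+2$ have maximum entropy, and it gives them explicitly. Apart from finitely many periods, this settles the last open case of a problem raised by M. Misiurewicz and Z. Nitecki in 1991.

**Keywords:** topological entropy, cyclic permutations, spectral radius

## 1. Introduction

### 1.1 Entropy of a cycle

Let $\theta$ be a permutation of $[n]=\{1,\dots,n\}$. Its *Markov matrix* $M(\theta)$ is the $(0,1)$-matrix of order $n-1$ whose $ij$ entry is $1$ exactly when $[j,j+1]$ lies between $\theta(i)$ and $\theta(i+1)$. Let $\rho(\theta)$ be the spectral radius of $M(\theta)$. The *entropy* of $\theta$ is $\log\rho(\theta)$. It is the least topological entropy of a continuous interval map that permutes $n$ points according to $\theta$ [2]. Put $\bar i=n+1-i$. The *dual* $i\mapsto\overline{\theta(\bar i)}$ of $\theta$ has the same entropy.

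Let $n=2m=4k+2$. For $\varepsilon=\pm1$ put $\varepsilon_i=\varepsilon(-1)^i$, and define an involution $\theta_\varepsilon$ by
$$\theta_\varepsilon(i)=\begin{cases}m+i,&\varepsilon_i=1,\\ m+1-i,&\varepsilon_i=-1,\end{cases}\qquad \theta_\varepsilon(\bar i)=\overline{\theta_\varepsilon(i)}\qquad(1\le i\le m).$$
Let $p$ be the integer nearest to $n/6$, and let
$$T_0=\{1,2,\dots,p\}\cup\{p+2,p+4,\dots,m-p-1\}.$$
Write $\tau_j$ for the transposition $(j\ \ j+1)$. Let $\alpha$ and $\beta$ be the products of $\tau_j$ over the odd and the even $j\in T_0$, respectively. Define $\alpha',\beta'$ likewise, with $\tau_{n-j}$ in place of $\tau_j$. Composing from right to left, set
$$\psi_n=\alpha\beta\,\beta'\alpha'\,\theta_{\varepsilon^*},\qquad \varepsilon^*=(-1)^{k+1}.\tag{1.1}$$
For example, the lists of values of $\psi_{10}$ and $\psi_{14}$ are
$$(6,4,9,3,8,2,10,1,7,5),\qquad(7,9,4,10,1,14,2,12,3,13,5,11,6,8).$$

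**Theorem A.** *There is a constant $k_0$ such that, for $n=4k+2$ with $k\ge k_0$, the $n$-cycles of maximum entropy are exactly $\psi_n$ and its dual. Moreover,*
$$\rho(\psi_n)=\cot\frac{\pi}{2n}-\Big(\frac{5\pi}{3}-2\sqrt3\Big)\frac1n+O(n^{-2}).$$

### 1.2 Cycles with prescribed period

In 1991, M. Misiurewicz and Z. Nitecki [13] showed that the largest value of $\rho(\theta)$ is asymptotic to $2n/\pi$, and raised the following problem.

**Problem B.** Which permutations of $[n]$, and which $n$-cycles, have maximum entropy?

For odd $n$, W. Geller and J. Tolosa [6] found extremal permutations in 1992. These are cycles, and their uniqueness is due to W. Geller and B. Weiss [7]. For even $n$, D. King [11] and W. Geller and Z. Zhang [8] found extremal permutations. These are not cycles, and for $n=4k+2$ they are the $\theta_\varepsilon$ above. D. King and J. Strantzen [12] solved the problem for cycles of period $4k$ in 2001.

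The closest earlier work on the remaining periods $4k+2$ is that of Ll. Alsedà, D. Juher and D. King [1] in 2008. They found the extremal cycles for $n=6,10,14,18$ by computer and searched a restricted class for $n=22,26,30$. They also proposed families of cycles, which give lower bounds and which they conjectured to be extremal.

Theorem A solves Problem B for all large periods $4k+2$. We have not computed $k_0$, so finitely many periods are left open. The proof is independent of [1], and we have not compared the formulas proposed there with (1.1).

Our starting point is an idea of Y.-J. Cheng and C.-w. Weng [5]. They compare two matrices entrywise after a change of basis, so that the bounding matrix may lie outside the class under study and needs only an eigenvector in a suitable cone. Here the change of basis turns Markov matrices into the rank matrices that describe the Bruhat order [4]. We also use the device of P. Gilmore and R. Gomory [9], who joined the cycles of a permutation along a spanning tree of adjacent transpositions.

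### 1.3 Organization of the paper

Section 2 describes $\theta_\varepsilon$ and its Markov matrix. The comparison is set up in Section 3, and Section 4 supplies the eigenvectors it requires. Section 5 optimizes over the bounding matrices. Theorem A is proved in Section 6.

## 2. Preliminaries

A permutation $\theta$ is *maximodal of type* $\varepsilon$ if $\varepsilon_i(\theta(i)-\theta(i+1))>0$ for all $i<n$. Its dual then has the same type. A cycle $\theta$ *forces* a cycle $\theta'$ if every continuous interval map with a periodic orbit ordered as $\theta$ has one ordered as $\theta'$.

**Theorem 2.1** ([2, 3, 10]). *Forcing is a partial order on cycles, and $\rho(\theta)\ge\rho(\theta')$ if $\theta$ forces $\theta'$. Every maximal element of the set of $n$-cycles is maximodal.*

From now on $n=2m=4k+2$ is large, all implied constants are absolute, and $\|\cdot\|$ is the Euclidean or operator norm. Put
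$$h=\pi/n,\qquad \nu=n/6,\qquad \rho_0=\cot(h/2),\qquad w=2\sin h,\qquad s=(\sin jh)_{j=1}^{n-1}.$$
Then $\|s\|^2=m$. The *depth* of an index $j\in[n-1]$ is $\operatorname{dep}j=\min(j,n-j)$.

Let $G_\varepsilon$ be the multigraph whose vertices are the orbits of $\theta_\varepsilon$, in which each index $j$ is an edge joining the orbits of $j$ and $j+1$. For $g\le k+1$, let $v(+,g)$ and $v(-,g)$ be the orbits of $g$ and $\bar g$. These are all the orbits. They are distinct, except that $v(+,k+1)=v(-,k+1)$ when $\varepsilon=\varepsilon^*$.

For $1\le g\le k$ there are four edges of *level* $g$. With $\kappa=\pm$, they are as follows.

- The *outer* edge $a(\kappa,g)$ joins $v(\kappa,g)$ to $v(\kappa,g+1)$. Here $a(+,g)=g$ and $a(-,g)=n-g$.
- The *inner* edge $b(\kappa,g)=m+\kappa\varepsilon_g g$ joins $v(\kappa,g)$ to $v(-\kappa,g+1)$.

We regard the remaining edge $m$ as inner, of level $0$. At level $g$, the entry of $s$ is $\sin gh$ on outer edges and $\cos gh$ on inner edges.

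A set $T\subseteq[n-1]$ is *connecting* if it forms a connected spanning subgraph of $G_\varepsilon$. In that case $|T|\ge2k$, and equality requires $\varepsilon=\varepsilon^*$.

If $x\in\mathbb R^n$ has increments $z_j=x_{j+1}-x_j$ and $\theta$ is maximodal of type $\varepsilon$, then
$$(M(\theta)z)_i=\varepsilon_ix_{\theta(i)}+\varepsilon_{i+1}x_{\theta(i+1)}.\tag{2.1}$$
With the convention $z_0=z_n=0$, define
$$(\Delta z)_j=2z_j-z_{j-1}-z_{j+1},\qquad A=M(\theta_\varepsilon),\qquad W=A\Delta,\qquad N=AW.$$
These matrices preserve the space of *symmetric* vectors ($z_{n-j}=z_j$) and the space of *antisymmetric* vectors ($z_{n-j}=-z_j$).

**Lemma 2.2.**

(i) *The vectors $(\sin rjh)_j$, for $r=1,3,\dots,n-1$, form an orthogonal basis of the symmetric vectors. They are eigenvectors of $A$ for $(-1)^{(r-1)/2}\cot(rh/2)$, and of $\Delta$ for $4\sin^2(rh/2)$.*

(ii) *On antisymmetric vectors, $A$ is orthogonal and $A^2=-I$.*

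*Proof.* For symmetric $z$ and $d\le m$,
$$(Az)_d=z_{m-d}+2(z_{m-d+1}+\dots+z_{m-1})+z_m.$$
Now use $1+2\sum_{t=1}^{d-1}\cos tx+\cos dx=\cot(x/2)\sin dx$. The other assertions in (i) are standard. For antisymmetric $z$ we have $(Az)_d=\varepsilon_dz_{m-d}$, and (ii) follows since $m$ is odd. ∎

Consequently
$$As=A^Ts=\rho_0s,\qquad Ws=W^Ts=ws,\qquad \|A|_{s^\perp}\|\le\rho_0/3,\qquad\|W\|\le4.$$
Also $N$ equals $4I-\Delta$ on symmetric vectors and $-\Delta$ on antisymmetric vectors. Thus $N=N^T$, $\|N\|\le4$, and
$$(Nz)_j=z_{j-1}+z_{j+1}+2z_{n-j}.\tag{2.2}$$

To find the entries of $W$, apply (2.1) to $x_v=z_{v-1}-z_v$, whose increments are $\Delta z$. This shows that
$$W_{ij}=0\quad\text{unless}\quad|\operatorname{dep}i+\operatorname{dep}j-m|\le1.\tag{2.3}$$
For $2\le g\le k-1$ it gives
$$\begin{aligned}(Wz)_{a(\kappa,g)}&=z_{b(-\kappa,g-1)}-z_{b(\kappa,g)}+z_{b(-\kappa,g)}-z_{b(\kappa,g+1)},\\ (Wz)_{b(\kappa,g)}&=z_{a(\kappa,g)}-z_{a(\kappa,g-1)}+z_{a(-\kappa,g+1)}-z_{a(-\kappa,g)}.\end{aligned}\tag{2.4}$$
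For symmetric $z$ and $d<m$ it gives
$$(Wz)_d=(W^Tz)_d=z_{m-d+1}-z_{m-d-1}.\tag{2.5}$$

## 3. Spectral bound via a rank matrix

### 3.1 The comparison

Let $\theta$ be maximodal of type $\varepsilon$, and write $\theta=\sigma\theta_\varepsilon$. Define a nonnegative integer matrix $B_\theta$ by
$$(B_\theta)_{ij}=\min(i,j)-|\sigma[i]\cap[j]|\qquad(i,j\in[n-1]),$$
where $\sigma[i]$ is the image of $[i]$. This matrix determines $\sigma$. Inverting $\sigma$ transposes it, and passing to the dual of $\theta$ replaces each index $j$ by $n-j$.

**Lemma 3.1.** *We have $M(\theta)=A-WB_\theta$. Let $B$ be any matrix, and suppose that $y^T(A-WB)=\lambda y^T$ and $M(\theta)\ell=\rho(\theta)\ell$. Then*
$$(\lambda-\rho(\theta))\,y^T\ell=y^TW(B_\theta-B)\ell.\tag{3.1}$$

*Proof.* If $x$ has increments $z$, then comparing the coefficients of each $z_j$ gives
$$\sum_{v\le i}(x_{\sigma(v)}-x_v)=(B_\theta z)_i.$$
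Hence $x\circ\sigma$ has increments $z-\Delta B_\theta z$. By (2.1), $M(\theta)z$ is obtained by applying $A$ to these increments. This proves the first assertion, and (3.1) follows from it. ∎

In particular, $\rho(\theta)\le\lambda$ whenever $B\le B_\theta$, $y>0$ and $y^TW\ge0$. This is [5, Lemma 3.2] with $P=W^{-1}$ and $Q=I$.

We also need an estimate for $\ell$.

**Lemma 3.2.** *Suppose that $\rho(\theta)\ge\rho_0-O(h)$. Let $\ell\ge0$ be an eigenvector of $M(\theta)$ for $\rho(\theta)$, scaled so that $s^T\ell=m$. Then $\|\ell-s\|=O(\sqrt h)$.*

*Proof.* Put $\rho=\rho(\theta)$ and $\|z\|_*^2=z^T\Delta^{-1}z$. Then $\|z\|_*=\|x\|$, where $x$ has increments $z$ and sum zero. Take such an $x$ for $z=\ell$, and let $\ell'$ be the increments of $x\circ\sigma$. Then $\|\ell'\|_*=\|\ell\|_*$ and $A\ell'=\rho\ell$. So $\ell'=\gamma s+t$, with $\gamma=\rho/\rho_0$ and $t\perp s$.

Lemma 2.2 gives $\|At\|\le2\|t\|_*$. The least eigenvalue of $\Delta$ on $s^\perp$ is $4\sin^2h$, so $\|At\|_*\le\|t\|_*/\sin h$. Expanding $\rho^2\|\ell'\|_*^2=\|A\ell'\|_*^2$, we obtain
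$$(\rho^2-\sin^{-2}h)\|t\|_*^2\le(\rho_0^2-\rho^2)\gamma^2\|s\|_*^2.$$
The coefficient on the left is at least $h^{-2}$. Hence $\rho\le\rho_0$, the right side is $O(h^{-3})$, and $\|t\|_*=O(h^{-1/2})$. The lemma follows because $\ell-s=At/\rho$. ∎

### 3.2 Skeletons

**Definition 3.3.** A *skeleton* with *support* $T\subseteq[n-1]$ is a $(0,1)$-matrix $B$ such that $B_{jj}=1$ for $j\in T$, $B_{j,j+1}+B_{j+1,j}=1$ whenever $j,j+1\in T$, and all other entries are zero.

**Lemma 3.4.** *Let $T=\{j:\sigma[j]\ne[j]\}$.*

(i) *If $\theta$ is a cycle, then $T$ is connecting.*

(ii) *There is a skeleton $B\le B_\theta$ with support $T$.*

(iii) *If $j-1,j,j+1\in T$ and $(B_\theta)_{j-1,j}=(B_\theta)_{j,j+1}=0$, then $(B_\theta)_{j+1,j-1}>0$. The same holds for $B_\theta^T$.*

*Proof.* (i) The permutation $\sigma$ lies in the group generated by the $\tau_j$ with $j\in T$. So the union of the orbits in a component of $T$ is invariant under both $\sigma$ and $\theta_\varepsilon$.

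(ii) The diagonal entries indexed by $T$ are positive. Let $j,j+1\in T$ and $(B_\theta)_{j,j+1}=0$. Then $\sigma[j]\subset[j+1]$, so $j+1\in\sigma[j]$. Since $\sigma[j+1]\neq[j+1]$, this set misses an element of $[j]$. Thus $(B_\theta)_{j+1,j}>0$.

(iii) As in (ii), $j\in\sigma[j-1]$ and $j+1\in\sigma[j]$. So $\sigma[j+1]$ misses an element of $[j-1]$. For the transpose, use $\sigma^{-1}$. ∎

By (iii), a skeleton need not be the matrix of any permutation.

**Example 3.5.** Let $T^*=T_0\cup(n-T_0)$. At each level $1,\dots,k$, this set consists of either both outer edges or both inner edges. It is therefore a spanning tree of $G_{\varepsilon^*}$. Each transposition in (1.1) then merges two cycles, so $\psi_n$ is an $n$-cycle. It is maximodal because $\alpha\beta\beta'\alpha'$ preserves $[m]$.

For odd $j\in T_0$ we have $\alpha\beta[j]=[j-1]\cup\{j+1\}$. For even $j\in T_0$ we get the same set, except that $j-1$ is replaced by $j$ if $j-1\in T_0$, and $j+1$ is replaced by $j+2$ if $j+1\in T_0$. Hence $B^*:=B_{\psi_n}$ is a skeleton with support $T^*$. Its off-diagonal ones lie in even rows for indices below $m$, and in odd rows for indices above $m$. In particular, $\psi_n$ differs from its dual.

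## 4. Skeleton with a positive eigenvector

A skeleton is *tame* if, among the edges of level at most $n/12$, its support contains exactly the outer ones. The skeleton $B^*$ is tame. We construct eigenvectors for tame skeletons by a Schur complement calculation.

For $\lambda\in[\rho_0-1,\rho_0]$, let $R$ be $(\lambda I-A)^{-1}$ on $s^\perp$ and zero on $s$. Then $\|R\|=O(h)$. Define $\Gamma$ and $F$ by
$$\Gamma=RW=\lambda^{-1}W+\lambda^{-2}N+F.\tag{4.1}$$
On $s^\perp$ we have $F=\lambda^{-2}RAN$, and on $s$ the eigenvalue of $F$ is $O(h^2)$. Lemma 2.2 therefore gives
$$\|Fz\|+\|F^Tz\|=O(h^3)\|Az\|,\qquad\|\Gamma-\lambda^{-1}W\|=O(h^2).\tag{4.2}$$
A skeleton $B$ has norm at most $3$, so we may define
$$\Lambda_B(\lambda)=s^T(I+B\Gamma)^{-1}Bs.$$

**Lemma 4.1.** *Let $B$ be a tame skeleton. The equation*
$$\lambda-\rho_0+\frac wm\Lambda_B(\lambda)=0\tag{4.3}$$
*has a unique root $\lambda_B\in[\rho_0-1,\rho_0]$, and $\lambda_B=\rho_0-O(h)$. The matrix $A-WB$ has a left eigenvector $y^T$ for $\lambda_B$ such that, with $u=W^Ty/w$,*
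$$y_j=s_j(1+O(\sqrt h)),\qquad u_j=s_j(1+O(\sqrt h))\qquad(j\in[n-1]).$$

*Proof.* We have $\Lambda_B(\lambda)=s^TBs+O(1)$, which is positive and of order $n$. Since $\|d\Gamma/d\lambda\|=O(h^2)$, the left side of (4.3) has derivative $1+O(h^3)$. This proves the assertions about $\lambda_B$.

At $\lambda=\lambda_B$, put
$$u^T=s^T(I+B\Gamma)^{-1},\qquad y^T=s^T-w\,u^TBR.$$
Then $y^TW=wu^T$. Using $R(\lambda I-A)=I-ss^T/m$, we find
$$y^T(\lambda I-A+WB)=\Big(\lambda-\rho_0+\frac wm u^TBs\Big)s^T=0.$$
Since $\|u\|=O(h^{-1/2})$, we have $\|y-s\|=O(h^{3/2})$. As $s_j\ge\sin h$, this gives the estimate for $y$.

The vector $u-s=-\Gamma^TB^Tu$ has norm $O(\sqrt h)$, which suffices when $\operatorname{dep}j>n/12-1$. For the other $j$, tameness and (2.3) give $(W^TB^Tu)_j=0$. Then $u_j-s_j=O(h^{3/2})$ by (4.2). ∎

Put $\rho^*=\rho(\psi_n)$. Applying (3.1) with $\theta=\psi_n$ and $B=B^*$ gives $\lambda_{B^*}=\rho^*$. From now on write
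$$\Lambda_B=\Lambda_B(\rho^*),\qquad\Lambda^*=\Lambda_{B^*}(\rho^*).$$
Quantities belonging to $B^*$ are always computed with $\varepsilon=\varepsilon^*$. The derivative estimate above gives, for tame $B$ and either value of $\varepsilon$,
$$\lambda_B-\rho^*=(1+o(1))\frac wm(\Lambda^*-\Lambda_B).\tag{4.4}$$

## 5. The best tame skeletons

In this section $\lambda=\rho^*$, and $B$ is a tame skeleton with support $T$. Put $z=Bs$, $z'=B^Ts$ and
$$L(T)=s^TBs=\sum_{j\in T}s_j^2+\sum_{j,j+1\in T}s_js_{j+1}.$$

### 5.1 The main term

A *bond* is a pair of consecutive indices different from $m$. Its *depth* $t$ is the mean of their depths, so $t$ is a half-integer. Define
$$U_t=\frac18+\frac{\cos2th}{4\cos h},\qquad V_t=s_{t-1/2}s_{t+1/2}-U_t.$$
Give the bond the *cost* $U_t$, $0$ or $V_t$ according as it has $0$, $1$ or $2$ elements in $T$. We have $s_d^2-\frac34=-U_{d-1/2}-U_{d+1/2}$. Hence $L(T)-\frac34|T|$ is the total cost plus a number depending only on $n$.

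Now
$$U_t=\tfrac14\big(\tfrac12+\cos2th\big)+O(h^2),\qquad V_t=\tfrac34\big(\tfrac12-\cos2th\big)+O(h^2),\tag{5.1}$$
and every half-integer is at distance at least $1/6$ from $\nu$ and $2\nu$. So a bond has least cost when it has two elements in $T$ for $t<\nu$, one for $\nu<t<2\nu$, and none for $t>2\nu$. Otherwise we call the bond *wrong*. The cost of a wrong bond exceeds the least cost by at least $ch\operatorname{dist}(t,\{\nu,2\nu\})$, for a constant $c>0$.

Let $\Xi$ be the sum of these excesses. The set $T^*$ has no wrong bond, so
$$L(T)-L(T^*)=\tfrac34(|T|-2k)+\Xi.\tag{5.2}$$

**Lemma 5.1.** $\Lambda_B-\Lambda^*\ge\frac34(|T|-2k)+\frac12\Xi-O(h)$.

*Proof.* By (4.2), $\Lambda_B=L(T)-\lambda^{-1}z'^TWz+O(h)$. Let $\omega$ be the number of wrong bonds. We show that $z'^TWz=O(\omega+1)$.

Call a level $g$ *regular* if it is at distance more than $3$ from $0,p,k$, and no wrong bond contains an index whose level is within $2$ of $g$. The irregular levels contribute $O(\omega+1)$ to $\sum_jz'_j(Wz)_j$. A regular level $g<p$ contributes zero, because $z$ and $z'$ vanish on the inner edges of levels $g-1,g,g+1$.

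Let $g>p$ be regular, and let $O_\kappa$ and $I_\kappa$ be the indicators of $a(\kappa,g)\in T$ and $b(\kappa,g)\in T$. Near these edges $T$ alternates, so $z_j=z'_j=s_j1_T(j)$. The edges $a(\kappa,g\pm1)$ have indicator $1-O_\kappa$, and the edges $b(-\kappa,g\pm1)$ have indicator $1-I_\kappa$. By (2.4), level $g$ contributes
$$2\sin gh\cos gh\sum_\kappa\big(O_\kappa(I_{-\kappa}-I_\kappa)+I_\kappa(O_\kappa-O_{-\kappa})\big)+O(h)=O(h).$$

Thus $\Lambda_B=L(T)+O(h(\omega+1))$, and in particular $\Lambda^*=L(T^*)+O(h)$. Only boundedly many bonds have $\operatorname{dist}(t,\{\nu,2\nu\})$ in a given unit interval. Hence $\Xi\ge c'h\omega^2$ for a constant $c'>0$, and the lemma follows from (5.2). ∎

### 5.2 An inequality for ladders

Near level $\nu$, the excess $\Xi$ and the next term of $\Lambda_B$ have the same order. The following notions let us compare them exactly.

A *ladder* is a set of integers $X=\{x_0<x_1<\cdots\}$ for which $x_i-2i$ is nondecreasing and eventually equal to a constant $f(X)$. Put
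$$d(X)=\sum_i\big(f(X)+2i-x_i\big).$$
The ladder is *straight* if $d(X)=0$. Any ladder arises from the straight one with the same $f$ by $d(X)$ *moves*, each of which lowers one element by $1$ and produces a ladder. With $\chi$ the indicator of $X$, put
$$\begin{aligned}P_X(g)&=\tfrac12\big(\chi(g-2)+3\chi(g-1)-\chi(g)-\chi(g+1)\big),\\ Q_X(g)&=\tfrac12\big(\chi(g-1)+3\chi(g)+5\chi(g+1)+\chi(g+2)\big).\end{aligned}$$

Consider four ladders $H_\pm,J_\pm$ whose $f$-values all have the same parity $e$ and satisfy
$$f(H_\pm)=r+1\mp D,\qquad f(J_\pm)=r+1\mp E\tag{5.3}$$
for integers $r,D,E$. Put $d_H=d(H_+)+d(H_-)$ and $d_J=d(J_+)+d(J_-)$. Define
$$\varphi(\kappa,g)=2+P_{H_\kappa}(g)-Q_{H_{-\kappa}}(g),\qquad\Phi=\sum_\kappa\sum_{g\in J_\kappa}\varphi\big(\kappa(-1)^{g-e},g\big).$$
Only finitely many terms of $\Phi$ are nonzero, and no argument of $\varphi$ occurs twice.

**Lemma 5.2.** *Let $\Psi=3D^2+E^2+6d_H+2d_J-\Phi$. If $D=E=d_H=d_J=0$, then $\Psi=1$. Otherwise $\Psi\ge3/2$.*

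*Proof.* By symmetry we may assume $D\ge0$. We straighten the ladders in two steps.

A move from $x$ to $x-1$ in $H_\kappa$ increases $\varphi$ only at $(\kappa,x)$, $(-\kappa,x-1)$, $(-\kappa,x)$ and $(-\kappa,x+1)$. The increases are $2,1,1,\frac12$. So the move increases $\Psi$ by at least $6-\frac92=\frac32$, and it suffices to treat straight $H_\pm$.

For a straight ladder $X$, the values $P_X(g)$ and $Q_X(g)$ depend only on $t=g-f(X)$:

| $t$ | $\le-3$ | $-2$ | $-1$ | $0$ | odd $\ge1$ | even $\ge2$ |
|---|---|---|---|---|---|---|
| $P(t)$ | $0$ | $0$ | $-1/2$ | $-1/2$ | $1$ | $0$ |
| $Q(t)$ | $0$ | $1/2$ | $5/2$ | $2$ | $3$ | $2$ |

Thus $\varphi\le3$ everywhere, and $\varphi\ge-\frac12$ at levels of parity $e$.

Compare each element of $J_\pm$ with its position in the straight ladder. If it has been lowered by $j\ge2$, its term in $\Phi$ has increased by at most $\frac72\le2j-\frac12$.

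If it has been lowered by $1$, its term has changed from $\varphi(-\kappa,g+1)$ to $\varphi(\kappa,g)$ for some $\kappa,g$. Here $t=g-f(H_\kappa)$ and $t'=g-f(H_{-\kappa})$ are odd, and the increase is
$$\big(P(t)+Q(t+1)\big)-\big(Q(t')+P(t'+1)\big).$$
By the table, this is at most $\frac32$ unless $t\ge1$ and $t'\le-3$, in which case it is $3$. There are $\max(D-1,0)$ such exceptional pairs $(\kappa,g)$. So every lowered element increases $\Psi$ by at least $\frac12$, except for at most $\max(D-1,0)$ elements, each of which decreases it by $1$.

Finally, let all four ladders be straight. If $D=E=0$, then $\Phi=-1$, and the preceding steps prove the lemma in this case. In general, the table shows that $J_\kappa$ contributes at most $\max(f(H_{-\kappa})-f(J_\kappa),0)$ to $\Phi$. Hence $\Phi\le|D+E|$. For the original ladders we obtain
$$\Psi\ge3D^2+E^2-D-|E|-\max(D-1,0).$$
Since $D\equiv E\pmod 2$, this is at least $2$ when $(D,E)\ne(0,0)$. ∎

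### 5.3 The lower order terms

Put $\bar z=(z+z')/2$ and $q=(z-z')/2$. The vector $\bar z$ depends only on $T$, and $|q_j|\le(s_{j-1}+s_{j+1})/2\le s_j$. Hence every term of
$$\Omega=\sum_{g=1}^{p-1}\big(4s_g^2-(q_g-q_{n-g})^2\big)$$
is nonnegative.

**Proposition 5.3.** *If $T$ is connecting and $\Lambda_B\le\Lambda^*$, then*
$$\varepsilon=\varepsilon^*,\qquad T=T^*,\qquad\Lambda^*-\Lambda_B=O(h^2),\qquad\Omega=O(1).$$

*Proof.* **Step 1: the shape of $T$.** Lemma 5.1 gives $|T|=2k$ and $\Xi=O(h)$. So $\varepsilon=\varepsilon^*$, and every wrong bond has depth $\nu+O(1)$ or $2\nu+O(1)$. By (5.1), no bond of depth $\nu+O(1)$ is disjoint from $T$, and no bond of depth $2\nu+O(1)$ is contained in $T$.

Consider the four sets of levels
$$H_\pm=\{g:a(\pm,g)\notin T\},\qquad\{g:m-g\in T\},\qquad\{g:m+g\in T\}.$$
None contains two consecutive levels or a level below $\nu-O(1)$. Above $\nu+O(1)$, each consists of all the levels of one parity. The two sets describing indices below $m$ have the same final parity, because $m$ is odd and $T$ alternates between depths $\nu+O(1)$ and $2\nu-O(1)$. The same holds for the two sets describing indices above $m$.

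Suppose that these two parities differ. Then at each level above $\nu+O(1)$, the set $T$ has one outer edge, whose sign alternates with the level, and one inner edge, of constant sign $\kappa$. So for some $g$, both edges of level $g-1$ end at $v(-\kappa,g)$, while both edges of level $g$ start at $v(\kappa,g)$. This disconnects $T$, a contradiction.

Hence there is a common final parity $e$. Extend the four sets periodically to ladders. Name the last two $J_\pm$, so that a level $g$ lies in $J_\kappa$ exactly when $b(\kappa(-1)^{g-e},g)\in T$. Since $|T|=2k$, the set $T$ contains as many inner edges as it omits outer edges. Thus $f(H_+)+f(H_-)=f(J_+)+f(J_-)$, and (5.3) holds for some $r,D,E$.

**Step 2: the term $L(T)$.** For a ladder $X$, sum $|t-\nu|$ over the half-integers $t$ such that either $t<\nu$ and $X$ meets $\{t\pm\frac12\}$, or $t>\nu$ and $X$ misses $\{t\pm\frac12\}$. The sum is
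$$\tfrac12\big((f(X)-1-\nu)^2-(p-\nu)^2\big)+2d(X).$$
Indeed, it is the sum of an arithmetic progression when $X$ is straight, and each move adds $2$.

For our four ladders these $t$ correspond to the wrong bonds. Put $\eta=\sqrt3h/4$. By (5.1), such a bond has excess $3\eta|t-\nu|+O(h^2)$ for $H_\pm$, and $\eta|t-\nu|+O(h^2)$ for $J_\pm$. With $\delta=4(r-\nu)^2-4(p-\nu)^2$, we get
$$L(T)-L(T^*)=\eta\,(\delta+3D^2+E^2+6d_H+2d_J)+O(h^2).\tag{5.4}$$

**Step 3: the term $z'^TWz$.** Choose a level $g_1=\nu+O(1)$ of parity $e$, at least $5$ above $p$ and above the levels of all wrong bonds. At levels $\ge g_1$, the vectors $z$ and $z'$ are symmetric and have entries $s_j1_T(j)$. By (2.3) and (2.5),
$$(Wz)_j=(W^Tz')_j=ws_j\qquad\text{for } j\in T\text{ of level above }g_1.\tag{5.5}$$
So the rows of level above $g_1$ contribute $w\sum s_j^2$, summed over these $j$. An alternating sum of a bounded monotone sequence is bounded. Hence this contribution is independent of $B$ up to $O(h)$.

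Group the nonzero terms $z'_iW_{ij}z_j$ in the other rows by their inner index. To complete the groups of level $g_1$ we add two terms from the rows $a(\pm,g_1+1)$, each equal to $\sqrt3/4+O(h)$. There are $O(1)$ groups. By (2.4), the group of $b(\kappa,g)\in T$ has sum
$$2\cos gh\,\big(\bar z_{a(-\kappa,g+1)}-\bar z_{a(\kappa,g-1)}+q_{a(\kappa,g)}-q_{a(-\kappa,g)}\big).\tag{5.6}$$
At these levels $\sin gh=\frac12+O(h)$. With $\chi$ the indicator of $H_\kappa$, we therefore have
$$\begin{aligned}2\bar z_{a(\kappa,g)}&=2-2\chi(g)-\tfrac12\big(\chi(g-1)+\chi(g+1)\big)+O(h),\\ 2|q_{a(\kappa,g)}|&\le1-\chi(g)-\tfrac12\big(\chi(g-1)+\chi(g+1)\big)+O(h).\end{aligned}$$
So (5.6) is at most $\frac{\sqrt3}2\varphi(\kappa,g)+O(h)$.

For $B^*$ this bound is an equality, because the entries of $q$ in (5.6) vanish, and the corresponding value of $\Phi$ is $-1$. Mark the vectors belonging to $B^*$ by a subscript $*$. Since $\lambda^{-1}=h/2+O(h^3)$, we conclude that
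$$\lambda^{-1}\big(z'^TWz-z_*'^TWz_*\big)\le\eta(\Phi+1)+O(h^2).\tag{5.7}$$

**Step 4: the remaining terms.** Expanding $(I+B\Gamma)^{-1}$ and using (4.1) and (4.2) gives
$$\Lambda_B=L(T)-\frac{z'^TWz}{\lambda}-\frac{z'^TNz}{\lambda^2}-z'^TFz+\frac{z'^TWBWz}{\lambda^2}+O(h^2).\tag{5.8}$$

The product $z'^TWBWz$ involves only the entries of $Wz$ and $W^Tz'$ indexed by $T$. They vanish below level $\nu-O(1)$, and they are $O(h)$ above level $g_1$ by (5.5). Hence this product is $O(1)$.

Next, the sums of $z-z_*$ and of $z'-z'_*$ over any interval of indices are bounded. Below level $\nu-O(1)$, transposing one off-diagonal entry inside the interval changes the sum by $O(h)$. Above level $g_1$, the differences either vanish or alternate in sign, with monotone absolute values in each half. The ones in each row of $A$ form an interval, so $A(z-z_*)$ and $A(z'-z'_*)$ have norm $O(h^{-1/2})$. By (4.2),
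$$z'^TFz-z_*'^TFz_*=O(h^2).$$

Finally, $z'^TNz=\bar z^TN\bar z-q^TNq$. By (2.2), the terms $\bar z_j(N\bar z)_j$ agree with those for $B^*$ below level $\nu-O(1)$, and equal $2s_j^21_T(j)$ above level $g_1$. So
$$\bar z^TN\bar z=\bar z_*^TN\bar z_*+O(1).$$
The vector $q$ vanishes at depths above $g_1$. The matrix $N$ is positive semidefinite on symmetric vectors and at least $-4I$ on antisymmetric ones. Therefore
$$q^TNq\ge-2\sum_{g<p}(q_g-q_{n-g})^2-O(1).$$
By Example 3.5, $q_*$ is antisymmetric, with entries $(-1)^gs_g\cos h$ for $g<p$. So (2.2) gives
$$q_*^TNq_*=-8\sum_{g<p}s_g^2+O(1).$$

Substituting these estimates, together with (5.4) and (5.7), into (5.8) yields
$$0\ge\Lambda_B-\Lambda^*\ge\eta(\delta+\Psi-1)+2\lambda^{-2}\Omega-O(h^2).$$
Since $3\nu$ is an integer, $\delta\ge4/3$ unless $r=p$. Lemma 5.2 now forces $r=p$ and $D=E=d_H=d_J=0$, which means that $T=T^*$. The last two assertions follow from the same inequality. ∎

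## 6. The proof of Theorem A

### 6.1 Maximodal cycles

Let $\theta=\sigma\theta_\varepsilon$ be a maximodal $n$-cycle of type $\varepsilon$ with $\rho(\theta)\ge\rho^*$. We show that $\theta$ is $\psi_n$ or its dual.

Take $\ell$ as in Lemma 3.2. Let $B'$ be any tame skeleton, with vectors $y,u$ from Lemma 4.1. Then $y^T\ell=(1+o(1))m$, so (3.1) and (4.4) give
$$u^T(B_\theta-B')\ell\le(1+o(1))(\Lambda^*-\Lambda_{B'}).\tag{6.1}$$

By Lemma 3.4 there is a skeleton $B\le B_\theta$ with connecting support $T=\{j:\sigma[j]\ne[j]\}$. We first prove that $B$ is tame. Among the edges of level at most $n/12$, suppose that $T$ contains $r_1$ inner edges and omits $r_2$ outer edges. Delete the former and insert the latter. This gives a tame skeleton $B'$, which we choose to agree with $B$ on their common support.

Each deleted edge contributes at least $\cos^2(\pi/12)-o(1)$ to $u^T(B-B')\ell$. Each inserted edge creates at most three entries, each of weight at most $\sin^2(\pi/12)+o(1)$. The support of $B'$ has at least $2k-r_1+r_2$ elements. So (6.1) and Lemma 5.1 give
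$$0.9r_1-0.25r_2\le(1+o(1))\big(0.75(r_1-r_2)+O(h)\big).$$
Hence $r_1=r_2=0$, and $B$ is tame.

Now take $B'=B$ in (6.1). The left side is nonnegative, so $\Lambda_B\le\Lambda^*$. Proposition 5.3 gives $\varepsilon=\varepsilon^*$, $T=T^*$, $\Omega=O(1)$ and
$$u^T(B_\theta-B)\ell=O(h^2).\tag{6.2}$$

Next we claim that
$$\ell_j=s_j(1+O(\sqrt h))\qquad\text{for all }j.\tag{6.3}$$
For $\operatorname{dep}j\ge p$ this follows from Lemma 3.2. Since $T=T^*$, the permutation $\sigma$ fixes $m-p+1,\dots,m+p$. So for $\operatorname{dep}j<p$, row $j$ of $M(\theta)$ equals row $j$ of $A$, which has $2\operatorname{dep}j$ ones. Hence $\rho(\theta)\ell_j=\rho_0s_j+O(\sqrt h\operatorname{dep}j)$, which proves (6.3).

By (6.2), (6.3) and Lemma 4.1, $s^T(B_\theta-B)s=O(h^2)$. Also $s_j\ge(2h/\pi)\operatorname{dep}j$. Thus the nonnegative integer matrix $B_\theta-B$ has bounded entries, and it vanishes unless both indices have bounded depth.

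Apply Lemma 3.4(iii) on the two runs $\{1,\dots,p\}$ and $\{n-p,\dots,n-1\}$. Beyond a bounded depth, the off-diagonal ones of $B$ on each run lie in rows of a single parity. If the two parities were equal, we would have $q_g=q_{n-g}$ for all but boundedly many $g<p$, contrary to $\Omega=O(1)$. So they differ. After replacing $\theta$ by its dual if necessary, $B$ agrees with $B^*$ except at indices of bounded depth.

Let $u_*$ be the vector given by Lemma 4.1 for $B^*$. Since $s^TBs=s^TB^*s$, we obtain
$$u_*^T(B_\theta-B^*)\ell=s^T(B_\theta-B)s+O(h^{5/2}).$$
If $B_\theta\ne B$, the right side is at least $\sin^2h-O(h^{5/2})>0$. This contradicts (6.1) for $B'=B^*$. Hence $B_\theta=B$. Lemma 3.4(iii) now applies along the whole of both runs and gives $B_\theta=B^*$. Therefore $\theta=\psi_n$.

### 6.2 Arbitrary cycles

Let $\theta'$ be an $n$-cycle of maximum entropy. By Theorem 2.1 it is forced by a maximodal $n$-cycle $\theta$ of the same entropy. By Section 6.1, $\theta$ is $\psi_n$ or its dual. Suppose that $\theta'\ne\theta$.

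The eigenvector $\ell$ of $M(\theta)$ is positive by (6.3). Choose $x_1<\dots<x_n$ with increments $\ell$, and let $\phi$ be the piecewise linear map with $\phi(x_i)=x_{\theta(i)}$. Its slopes are $\pm\rho^*$, and it turns at each interior point $x_i$. It has a periodic orbit $x'_1<\dots<x'_n$ ordered as $\theta'$, and this orbit is disjoint from $\{x_i\}$.

The increments $\ell'$ of the second orbit satisfy $M(\theta')\ell'\le\rho^*\ell'$. The inequality is strict in row $i$ if $[x'_i,x'_{i+1}]$ contains some $x_j$. Let $v^T\ge0$ be a left eigenvector of $M(\theta')$ for $\rho^*$, and let $Y$ be the union of the intervals $[x'_i,x'_{i+1}]$ with $v_i>0$.

Multiplying the inequality by $v^T$ shows that $Y$ contains no $x_j$. The eigenvector equation then gives $\phi(Y)\subseteq Y$. So every iterate $\phi^t$ is affine on each of these intervals, with slope $\pm(\rho^*)^t$. This is impossible, since $Y$ is bounded and $\rho^*>1$. Hence $\theta'=\theta$.

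### 6.3 The value of the maximum

We have $\Lambda^*=L(T^*)+O(h)$, and
$$L(T^*)=\frac2h\Big(\int_0^{\pi/6}2\sin^2t\,dt+\frac12\int_{\pi/6}^{\pi/3}\sin^2t\,dt\Big)+O(1)=\frac1h\Big(\frac{5\pi}{12}-\frac{\sqrt3}2\Big)+O(1).$$
Since $w/m=4h/n+O(h^4)$, equation (4.3) gives the formula in Theorem A. ∎

## 7. Concluding remarks

The proof explains the shape of $\psi_n$. The main term $L(T)$ selects the transpositions, and the change of pattern at $n/6$ occurs where $3\sin^2jh=\cos^2jh$. This term does not depend on the order in which the transpositions are multiplied. Lemma 3.4(iii) leads to the alternating order on each side, and the term $q^TNq$ makes the orders on the two sides opposite.

What remains of Problem B is to find the extremal cycles of period $4k+2$ with $5\le k<k_0$. We expect that $\psi_n$ is extremal for these periods too, but the estimates above do not prove it.

## References

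[1] Ll. Alsedà, D. Juher, D. M. King, A lower bound for the maximum topological entropy of $(4k+2)$-cycles, *Experiment. Math.* 17 (2008), 391–408.

[2] Ll. Alsedà, J. Llibre, M. Misiurewicz, *Combinatorial Dynamics and Entropy in Dimension One*, 2nd ed., World Scientific, 2000.

[3] S. Baldwin, Generalizations of a theorem of Sarkovskii on orbits of continuous real-valued functions, *Discrete Math.* 67 (1987).

[4] A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.

[5] Y.-J. Cheng, C.-w. Weng, A matrix realization of spectral bounds, arXiv preprint, 2023.

[6] W. Geller, J. Tolosa, Maximal entropy odd orbit types, *Trans. Amer. Math. Soc.* 329 (1992).

[7] W. Geller, B. Weiss, Uniqueness of maximal entropy odd orbit types, *Proc. Amer. Math. Soc.* 123 (1995).

[8] W. Geller, Z. Zhang, Maximal entropy permutations of even size, *Proc. Amer. Math. Soc.* 126 (1998).

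[9] P. C. Gilmore, R. E. Gomory, Sequencing a one state-variable machine: a solvable case of the traveling salesman problem, *Oper. Res.* 12 (1964).

[10] I. Jungreis, Some results on the Šarkovskiĭ partial ordering of permutations, *Trans. Amer. Math. Soc.* 325 (1991), 319–344.

[11] D. M. King, Maximal entropy of permutations of even order, *Ergodic Theory Dynam. Systems* 17 (1997).

[12] D. M. King, J. B. Strantzen, Maximum entropy of cycles of even period, *Mem. Amer. Math. Soc.* 152 (2001), no. 723.

[13] M. Misiurewicz, Z. Nitecki, Combinatorial patterns for maps of the interval, *Mem. Amer. Math. Soc.* 94 (1991), no. 456.
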